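\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Orth}{\operatorname O}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\wh}{\widehat}

\title{A short proof of the Pham--Shen--Xue theorem\\ on the distribution of simplices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pham, Shen, and Xue found an exponent $\beta_{d,k}$, optimal when $d-k$ is odd, such that any $Cq^{\beta_{d,k}}$ points of $\Fq^d$ realize a positive proportion of the congruence classes of nondegenerate $k$-simplices. We derive their theorem from a single variance estimate for cosets, with constants that do not depend on $d$. The main observation is that, in the critical case $k=d-1$, most pairs of points lie on no rich hyperplane. We also give a short proof of their Euclidean theorem on pinned simplices in sets of dimension greater than $d-1$, by moving two pins at a time along the line they span.
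\end{abstract}

\section{Introduction}

This paper simplifies the work of Pham, Shen, and Xue \cite{PSX} on simplices. Part~\ref{part:finite} proves their main finite field theorem. Part~\ref{part:euclid}, which is independent of it, treats their Euclidean theorems. Both parts assume only textbook facts, which are stated in the preliminary sections.

\subsection{Results over finite fields}

Fix an odd prime power $q$ and a nondegenerate quadratic form $Q$ on $V=\Fq^d$. Let $B$ be the symmetric bilinear form with $B(x,x)=Q(x)$, and put $t_k=\binom{k+1}2$. A \emph{$k$-simplex} of $E\subset V$ is an element $(x_0,\ldots,x_k)$ of $E^{k+1}$. It is \emph{nondegenerate} when its Gram matrix $\bigl(B(x_i-x_0,x_j-x_0)\bigr)_{1\le i,j\le k}$ is invertible. \emph{Congruence} means equivalence under the maps $x\mapsto\theta x+z$, with $z\in V$ and $\theta$ in the orthogonal group $\Orth(Q)$. The congruence classes of nondegenerate $k$-simplices of $E$ form the set $\cT^{d,\mathrm{nd}}_{k,Q}(E)$.

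For the standard form, Chapman, Erdo\u gan, Hart, Iosevich, and Koh \cite{CEHIK} obtained a positive proportion of the classes from $|E|\ge Cq^{(d+k)/2}$. Bennett, Hart, Iosevich, Pakianathan, and Rudnev \cite{BHIPR} obtained the exponent $d-\frac{d-1}{k+1}$ for every $Q$. Both exponents were lowered in \cite[Theorem~1.1]{PSX} to
\[
\beta_{d,k}=
\begin{cases}
\dfrac{d+k}2-\dfrac{k-1}{k+1}, & d-k\text{ even},\\[3mm]
\dfrac{d+k-1}2, & d-k\text{ odd}.
\end{cases}
\]
The constants in that theorem depend on $d$ and $k$. We prove it in the following slightly stronger form.

\begin{theorem}\label{thm:main}
For each $k\ge2$ there are $C_k,c_k>0$ such that, for all $d\ge k+1$, all $q$ and $Q$ as above, and all $E\subset\Fq^d$,
\[
|E|\ge C_kq^{\beta_{d,k}}
\quad\Longrightarrow\quad
|\cT^{d,\mathrm{nd}}_{k,Q}(E)|\ge c_kq^{t_k}.
\]
When $d-k$ is odd, no smaller exponent has this property.
\end{theorem}

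\subsection{Results in the Euclidean setting}

For a pin $x=z_0\in\R^d$, put
\[
\Phi_{k,x}(z_1,\ldots,z_k)=\bigl(|z_a-z_b|^2\bigr)_{0\le a<b\le k}\in\R^{t_k}.
\]
Let $\Delta^{\mathrm{nd}}_{k,x}(E)$ consist of the vectors $(|z_a-z_b|)_{a<b}$ with $z_1,\ldots,z_k\in E$ and $z_0,\ldots,z_k$ affinely independent. We write $\cL^m$ for Lebesgue measure and $I_s(\mu)=\iint|x-y|^{-s}\,d\mu(x)\,d\mu(y)$.

\begin{theorem}\label{thm:euclid}
Let $k=d-1\ge2$, and let $\mu$ be a probability measure on a compact set $E\subset\R^d$ with $I_{d-1}(\mu)<\infty$. Then, for all $x$ in a Borel set $E_\mu\subset\supp\mu$ of full $\mu$-measure,
\begin{equation}\label{eq:pinned}
(\Phi_{k,x})_\#\mu^k\ll\cL^{t_k}
\qquad\text{and}\qquad
\cL^{t_k}\bigl(\Delta^{\mathrm{nd}}_{k,x}(E)\bigr)>0.
\end{equation}
\end{theorem}

If $\dim_{\mathrm H}E>d-1$, then $E$ carries an $s$-Frostman measure with $s>d-1$, and such a measure has finite $(d-1)$-energy. So Theorem~\ref{thm:euclid} contains \cite[Theorem~1.2]{PSX}. The same lemmas also give \cite[Theorem~1.3]{PSX}.

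\begin{theorem}\label{thm:salem}
Let $2\le k\le d-1$. Every compact Salem set $E\subset\R^d$ with $\dim_{\mathrm H}E>k$ carries a probability measure $\mu$ such that \eqref{eq:pinned} holds for all $x$ in a Borel set $E_\mu\subset\supp\mu$ of full $\mu$-measure.
\end{theorem}

\subsection{Main ideas}

As in \cite{PSX}, an isotropic quotient reduces Theorem~\ref{thm:main} to the dimensions $d=k+1$ and $d=k$. The first case is the heart of the matter. Two points have the same distances to $y_1,\ldots,y_k$ exactly when their bisector contains every $y_i$. In \cite{PSX}, these coincidences are counted over all bisectors. This requires a reflection argument for bisector multiplicities and a separate treatment of isotropic bisectors, so nondegeneracy must be tracked throughout. The count is then combined with a moment estimate over $\Orth(Q)$ for the classes of $(y_1,\ldots,y_k)$.

We avoid all of these steps. Call a hyperplane rich if it contains more than $2|E|/q$ points of $E$. When $|E|\ge Cq^{d-1}$, \emph{most pairs $(y_1,y_2)\in E^2$ lie on no rich hyperplane at all}. Once the other pairs are discarded, only poor bisectors contribute, and for those the trivial bound is enough. One count of sequences of $2k$ points then produces the simplices.

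The bound on rich hyperplanes is a case of Lemma~\ref{lem:variance}, which also handles the rest of the proof. For graphs of isometries it gives the case $d=k$. This is the argument of \cite{BHIPR}, whose result is quoted in \cite{PSX} and proved here. For totally isotropic subspaces it gives the quotient, without the Gauss sums, the bound on zero distances, or the induction on $d$ used in \cite{PSX}. The quotient construction is due to Pham, Shen, and Xue \cite{PSXeven}, who reach a plane in one step; see also \cite{PTX}. We change only the way collisions are counted. Building simplices from the distances to $k$ pins goes back at least to \cite{CEHIK}. Separating rich lines or tubes from poor ones is also a familiar device in distance problems \cite{GIOW,MPPRS}.

In $\R^d$ we again look at two pins at a time. Absolute continuity of the distance vector from $x\sim\mu$ to the pins is easy when the pins are Gaussian, and it is unaffected when two pins move along their line. The line through two $\mu$-typical points is Lebesgue-typical, so Gaussian pins can be exchanged for $\mu$-typical ones. This replaces the Blaschke--Petkantschin formula, the inverse-volume estimates, and the cylindrical projections of \cite{PSX}. The final induction on vertices and the proof of Theorem~\ref{thm:salem} follow \cite{PSX}, and we claim no novelty for them.

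\part{The finite field setting}\label{part:finite}

\section{Finite field preliminaries}

In this part $k\ge2$, and the constants implied by $\ll$ and $\gg$ depend only on $k$.

\subsection{Quadratic spaces and distance vectors}

We use three standard facts; see \cite[Theorem~6.13]{LN} and \cite[Chapters~I--II]{Lam}.
\begin{itemize}
\item[(F1)] A nonzero polynomial of degree at most $D$ in $m$ variables has at most $Dq^{m-1}$ zeros in $\Fq^m$.
\item[(F2)] If $2r<d$, then $V$ has an orthogonal summand made of $r$ hyperbolic planes, and hence a totally isotropic subspace of dimension $r$. For any such subspace $R$, the form $Q$ descends to a nondegenerate form on $R^\perp/R$, a space of dimension $d-2r$.
\item[(F3)] (Witt) The group $\Orth(Q)$ is transitive on the nonzero vectors with a given value of $Q$.
\end{itemize}
Put
\[
\Delta(E)=\bigl\{(Q(x_i-x_j))_{0\le i<j\le k}:x_0,\ldots,x_k\in E\bigr\}\subset\Fq^{t_k}.
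\]
The distance vector and the Gram matrix of a simplex determine each other, and they are congruence invariants. By (F1), at most $kq^{t_k-1}$ symmetric $k\times k$ matrices are singular. Therefore
\begin{equation}\label{eq:classes}
|\cT^{d,\mathrm{nd}}_{k,Q}(E)|\ge|\Delta(E)|-kq^{t_k-1}.
\end{equation}

\subsection{A variance estimate for cosets}

The following lemma is essentially Chen's estimate for restricted projections \cite[Section~2]{Chen}.

\begin{lemma}\label{lem:variance}
Let $X$ be a finite vector space over $\Fq$, and let $\cU$ be a family of $m$-dimensional subspaces, at most $M$ of which lie in any one linear hyperplane. Let $F\subset X$ and $a=q^m|F|/|X|$. Then, with $L$ running over all cosets of members of $\cU$,
\begin{equation}\label{eq:variance}
\sum_L\bigl(|F\cap L|-a\bigr)^2\le Mq^m|F|.
\end{equation}
In particular, if $L$ is called \emph{rich} when $|F\cap L|>2a$, then
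\begin{equation}\label{eq:rich}
\sum_{L\text{ rich}}|F\cap L|^2\le4Mq^m|F|.
\end{equation}
\end{lemma}

\begin{proof}
Let $\chi$ be a nontrivial additive character of $\Fq$. For a linear functional $\xi$ on $X$, put $\wh F(\xi)=\sum_{x\in F}\chi(\xi(x))$. For $U\in\cU$, Parseval's identity on $X/U$ reads
\[
\sum_{L\in X/U}\bigl(|F\cap L|-a\bigr)^2
=\frac{q^m}{|X|}\sum_{\xi\ne0,\ U\subset\ker\xi}|\wh F(\xi)|^2.
\]
When we sum over $U$, each $\xi\neq0$ occurs at most $M$ times. Since $\sum_\xi|\wh F(\xi)|^2=|X||F|$, this gives \eqref{eq:variance}. A rich coset satisfies $|F\cap L|\le2(|F\cap L|-a)$, so \eqref{eq:rich} follows.
\end{proof}

\section{The case \texorpdfstring{$k=d-1$}{k=d-1}}

\begin{proposition}\label{prop:odd}
If $d=k+1$ and $N=|E|\ge16kq^k$, then $|\Delta(E)|\gg q^{t_k}$.
\end{proposition}

\begin{proof}
For $Y=(y_1,\ldots,y_k)\in E^k$ and $x\in E$, let
\[
n(Y,x)=\bigl|\{x'\in E:Q(x'-y_i)=Q(x-y_i)\text{ for }1\le i\le k\}\bigr|.
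\]
Put $K=2^{k+3}kN/q^k$, and call the tuple $(Y,x)\in E^{k+1}$ \emph{heavy} if $n(Y,x)>K$.

\emph{Step 1: few tuples are heavy.}
Apply \eqref{eq:rich} to the family of all linear hyperplanes, with $m=k$ and $M=1$. An affine hyperplane $H$ is rich when $|E\cap H|>2N/q$, and
\[
\sum_{H\text{ rich}}|E\cap H|^2\le4q^kN\le\frac{N^2}{4k}.
\]
Call $Y$ \emph{good} if no rich hyperplane contains both $y_1$ and $y_2$. The last inequality shows that the proportion of $Y\in E^k$ that are not good is at most $1/(4k)$.

A point $x'\ne x$ is counted in $n(Y,x)$ only if every $y_i$ lies on the hyperplane
\[
\{y:2B(x-x',y)=Q(x)-Q(x')\}.
\]
If this hyperplane is rich, it contains no good $Y$. Otherwise it contains at most $(2N/q)^k$ tuples $Y\in E^k$. Adding the contribution of $x'=x$, we obtain
\[
\sum_{Y\text{ good}}\ \sum_{x\in E}n(Y,x)\le N^{k+1}+N^2\Bigl(\frac{2N}q\Bigr)^k\le\frac{KN^{k+1}}{4k}.
\]
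So at most $N^{k+1}/(4k)$ heavy tuples have $Y$ good. Altogether, the proportion of heavy tuples is at most $1/(2k)$.

\emph{Step 2: counting sequences.}
By Step~1, at least half of the sequences $(z_1,\ldots,z_{2k})\in E^{2k}$ have no heavy tuple among their $k$ blocks $(z_{j-k},\ldots,z_j)$, $k<j\le2k$. For each such sequence, record the points $z_1,\ldots,z_k$ and the $k^2$ values
\[
Q(z_j-z_i)\qquad(k<j\le2k,\quad j-k\le i<j).
\]
Given the record, there are at most $K$ choices for each of $z_{k+1},\ldots,z_{2k}$ in turn. The recorded values include all $t_k$ distances of the simplex $(z_k,\ldots,z_{2k})$, so there are at most $N^k|\Delta(E)|q^{k^2-t_k}$ records. Hence
\[
\tfrac12N^{2k}\le K^kN^k|\Delta(E)|q^{k^2-t_k}=(2^{k+3}k)^kN^{2k}q^{-t_k}|\Delta(E)|.\qedhere
\]
\end{proof}

\section{The case \texorpdfstring{$k=d$}{k=d}}

The next proposition and the method of its proof come from \cite[Theorem~1.5]{BHIPR}.

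\begin{proposition}\label{prop:even}
If $d=k$ and $N=|E|\ge2q^{(k^2+1)/(k+1)}$, then $|\Delta(E)|\gg q^{t_k}$.
\end{proposition}

\begin{proof}
We first check the familiar bounds
\begin{equation}\label{eq:group}
|\Orth(Q)|\ll q^{\binom k2},
\qquad
|\{\theta\in\Orth(Q):\theta\xi=\eta\}|\ll q^{\binom{k-1}2}
\quad\text{for }(\xi,\eta)\ne(0,0).
\end{equation}
Choose the images of a basis $e_1,\ldots,e_k$ in order. Let $U$ be the span of the first $j-1$ images, and let $v$ be one possible image of $e_j$. Any other is $v+w$ with $w\in U^\perp$ and $2B(v,w)+Q(w)=0$. The linear term is nonzero on $U^\perp$ because $v\notin U$, so (F1) leaves at most $2q^{k-j}$ choices. Multiplying over $j\ge1$ gives the first bound. Taking $e_1=\xi$ and multiplying over $j\ge2$ gives the second, which is trivial if $\xi=0$.

Now apply Lemma~\ref{lem:variance} to $F=E\times E\subset V\times V$ and the graphs $\{(u,\theta u):u\in V\}$, $\theta\in\Orth(Q)$. The hyperplane $\{(u,v):B(u,\xi)=B(v,\eta)\}$ contains the graph of $\theta$ exactly when $\theta\xi=\eta$. By \eqref{eq:group}, we may take $M\ll q^{\binom{k-1}2}$, and there are $\ll q^{t_k}$ cosets $L$. Each coset contains at most $N$ points of $F$, and $a=N^2/q^k$. Using \eqref{eq:rich} for the rich cosets, we get
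\begin{equation}\label{eq:moment}
\sum_L|F\cap L|^{k+1}
\ll q^{t_k}\Bigl(\frac{N^2}{q^k}\Bigr)^{k+1}+N^{k-1}q^{\binom{k-1}2+k}N^2
=\frac{N^{2k+2}+q^{k^2+1}N^{k+1}}{q^{t_k}}
\ll\frac{N^{2k+2}}{q^{t_k}}.
\end{equation}

Since $N\ge2q^{k-1}$, at least $N(N-q^{k-1})^k\gg N^{k+1}$ simplices of $E$ are affinely independent. If two of them, $(x_i)$ and $(x_i')$, have the same distance vector, then the linear map taking each $x_i-x_0$ to $x_i'-x_0'$ is an isometry. The $k+1$ points $(x_i,x_i')$ of $F$ then lie in one coset $L$. Thus \eqref{eq:moment} bounds the number of such pairs of simplices, and Cauchy--Schwarz gives $|\Delta(E)|\gg q^{t_k}$.
\end{proof}

\section{Isotropic quotients and proof of Theorem~\ref{thm:main}}

\subsection{Reduction in one step}

\begin{proposition}\label{prop:quotient}
Let $d=n+2r$ with $n\ge2$ and $r\ge0$, and let $E\subset V$ be nonempty. There is a nonempty subset $A$ of a nondegenerate $n$-dimensional quadratic space such that
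\[
\Delta(A)\subset\Delta(E)
\qquad\text{and}\qquad
\frac1{|A|}\le\frac1{q^n}+\frac{3q^r}{|E|}.
\]
\end{proposition}

\begin{proof}
If $r=0$, take $A=E$. Otherwise let $\cU$ be the family of all totally isotropic subspaces of dimension $r$. We claim that each hyperplane $\xi^\perp$ contains at most $3q^{-r}|\cU|$ of them.

Let $\Omega=\{x\ne0:Q(x)=Q(\xi)\}$. By (F2), we have $Q=x_1x_2+Q'(x_3,\ldots,x_d)$ in suitable coordinates. Solving for $x_2$ when $x_1\ne0$ shows that $|\Omega|\ge(q-1)q^{d-2}$. For $R\in\cU$, the form $Q$ is nonzero on $R^\perp$, so $|\Omega\cap R^\perp|\le2q^{d-r-1}$ by (F1). By (F3), all vectors of $\Omega$ are orthogonal to the same number of members of $\cU$. This number is
\[
\frac1{|\Omega|}\sum_{R\in\cU}|\Omega\cap R^\perp|
\le\frac{2q^{d-r-1}}{(q-1)q^{d-2}}|\cU|\le3q^{-r}|\cU|,
\]
as claimed.

By \eqref{eq:variance}, the cosets of some $R\in\cU$ contribute at most $3|E|$ to the variance sum for $E$. Equivalently,
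\[
\sum_{L\in V/R}|E\cap L|^2\le q^{r-d}|E|^2+3|E|.
\]
By Cauchy--Schwarz, $E$ meets at least $(q^{r-d}+3/|E|)^{-1}$ cosets of $R$. One of the $q^r$ cosets of $R^\perp$ contains at least a proportion $q^{-r}$ of these. After translating $E$, we may assume that it is $R^\perp$ itself. The image $A$ of $E\cap R^\perp$ in $R^\perp/R$ then has the required size. The quotient map preserves $Q$, so $\Delta(A)\subset\Delta(E)$.
\end{proof}

\subsection{Completion of the proof}

Put
\[
(n,\alpha)=
\begin{cases}
\bigl(k,\frac{k^2+1}{k+1}\bigr), & d-k\text{ even},\\[1mm]
(k+1,k), & d-k\text{ odd},
\end{cases}
\qquad r=\frac{d-n}2.
\]
In both cases $\beta_{d,k}=\alpha+r$ and $\alpha\le n-\frac13$. If $|E|\ge C_kq^{\beta_{d,k}}$, Proposition~\ref{prop:quotient} gives a set $A$ with
\begin{equation}\label{eq:A}
|A|^{-1}\le q^{-n}+3C_k^{-1}q^{-\alpha}.
\end{equation}
For $C_k\ge96k$ and $q\ge(32k)^3$, it follows that $|A|\ge16kq^\alpha$. Proposition~\ref{prop:odd} or~\ref{prop:even} then yields $|\Delta(E)|\ge|\Delta(A)|\gg q^{t_k}$. By \eqref{eq:classes}, the required bound holds for all $q\ge q_0$, where $q_0$ depends only on $k$.

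To cover $q<q_0$, take also $C_k\ge3q_0^{2k+2}$. Then \eqref{eq:A} gives $|A|^{-1}\le q^{-n}+q^{-2n}<(q^n-1)^{-1}$, so $A$ is the whole $n$-dimensional space. The origin and $k$ vectors of an orthogonal basis form a nondegenerate simplex of $A$. Hence $E$ also has a nondegenerate simplex, and any $c_k\le q_0^{-t_k}$ suffices.\qed

\subsection{Sharpness}

The example is that of \cite{PSX}. Let $d-k$ be odd. By (F2), there is a totally isotropic subspace $R$ of dimension $(d-k+1)/2$. The set $E=R^\perp$ has $q^{(d+k-1)/2}$ points, and its Gram matrices have rank at most $\dim(R^\perp/R)=k-1$. So $E$ has no nondegenerate $k$-simplex. Letting $q\to\infty$ rules out every exponent below $\beta_{d,k}$, and Theorem~\ref{thm:main} is proved.\qed

\part{The Euclidean setting}\label{part:euclid}

\section{Euclidean preliminaries}

From now on $\ll$ denotes absolute continuity, and $\mu$ is a probability measure on a compact set $E\subset\R^d$. Besides the Hardy--Littlewood maximal theorem, we use the following facts \cite[Theorems~2.12 and~9.7]{Mattila}.
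\begin{itemize}
\item[(E1)] A finite Borel measure $\rho$ on $\R^j$ is absolutely continuous if and only if, for $\rho$-almost every $t$, one has $\liminf_{\delta\to0}\delta^{-j}\rho(B(t,\delta))<\infty$.
\item[(E2)] Let $\nu$ be a compactly supported finite measure on $\R^d$ with $I_{d-1}(\nu)<\infty$. For almost every $e\in S^{d-1}$, the orthogonal projection of $\nu$ to $e^\perp$ has a density $f_e$, and $\int_{S^{d-1}}\|f_e\|_2^2\,de<\infty$.
\end{itemize}
For $Y=(y_1,\ldots,y_j)$, put $S_Y(x)=(|x-y_i|^2)_{1\le i\le j}$, and define
\[
\cN_j=\{Y\in(\R^d)^j:(S_Y)_\#\mu\not\ll\cL^j\}.
\]
By (E1), in which dyadic radii suffice, $Y\notin\cN_j$ if and only if the Borel function
\[
D(Y,x)=\liminf_{m\to\infty}2^{mj}\mu\{x':|S_Y(x')-S_Y(x)|\le2^{-m}\}
\]
is finite for $\mu$-almost every $x$. In particular, $\cN_j$ is a Borel set.

The next two lemmas are qualitative forms of arguments in \cite{PSX}. The second is a case of the graph-building method of \cite{BFOPR}.

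\begin{lemma}\label{lem:slab}
Suppose that $I_k(\mu)<\infty$, and let $\lambda$ be a probability measure on $\R^d$ that gives mass at most $Cw$ to every slab of width $w>0$. Then $\lambda^k(\cN_k)=0$.
\end{lemma}

\begin{proof}
For $x\ne x'$, the inequality $|S_Y(x)-S_Y(x')|\le\delta$ confines each $y_i$ to a slab of width $\delta/|x-x'|$ around the bisector of $x$ and $x'$. By the theorems of Fatou and Fubini,
\[
\iint D(Y,x)\,d\mu(x)\,d\lambda^k(Y)\le C^kI_k(\mu)<\infty.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:assembly}
If $\mu^k(\cN_k)=0$, then \eqref{eq:pinned} holds for all $x$ in a Borel set $E_\mu\subset\supp\mu$ of full $\mu$-measure.
\end{lemma}

\begin{proof}
Marginals of absolutely continuous measures are absolutely continuous, so $\mu^j(\cN_j)=0$ for $1\le j\le k$. Let $E_\mu$ consist of those $x\in\supp\mu$ such that, for each $j\le k$, we have $(x,Z)\notin\cN_j$ for $\mu^{j-1}$-almost every $Z$. By Fubini, $E_\mu$ is Borel and has full measure.

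Fix $x\in E_\mu$. We prove $(\Phi_{j,x})_\#\mu^j\ll\cL^{t_j}$ by induction. For $j=1$, this says that $x\notin\cN_1$. For $j\ge2$, order the coordinates so that $\Phi_{j,x}(Z,z)=(\Phi_{j-1,x}(Z),S_{(x,Z)}(z))$. If $T\subset\R^{t_{j-1}}\times\R^j$ is a Borel null set with sections $T_b\subset\R^j$, then
\[
(\Phi_{j,x})_\#\mu^j(T)=\int(S_{(x,Z)})_\#\mu\bigl(T_{\Phi_{j-1,x}(Z)}\bigr)\,d\mu^{j-1}(Z).
\]
For almost every $Z$, the section is null by the induction hypothesis, and $(x,Z)\notin\cN_j$. So the integral vanishes.

It follows that the compact set $\Phi_{k,x}(E^k)$ has positive Lebesgue measure. Remove from it the null set where the Gram determinant vanishes. What remains is the image of $\Delta^{\mathrm{nd}}_{k,x}(E)$ under coordinatewise squaring, a map that takes null sets to null sets. This proves the second assertion in \eqref{eq:pinned}.
\end{proof}

\section{Pinned simplices in codimension one (Theorem~\ref{thm:euclid})}

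\subsection{The line through two typical points}

The following lemma is closely related to the results of Mattila and Orponen \cite{MO} on radial projections. We prove it directly.

\begin{lemma}\label{lem:lines}
Let $\cZ\subset\R^d\times\R^d$ be a Lebesgue-null Borel set of pairs of distinct points, such that membership in $\cZ$ depends only on the line through the pair. Then $\nu^2(\cZ)=0$ for every finite measure $\nu$ with $I_{d-1}(\nu)<\infty$.
\end{lemma}

\begin{proof}
We may assume that $\nu$ has compact support. By symmetry, it suffices to consider pairs with different first coordinates. Such a pair spans a line $\ell_{a,b}=\{(t,b+ta):t\in\R\}$ with $a,b\in\R^{d-1}$. Let $\eta$ be the image of $\nu^2$, restricted to these pairs, in the parameter space $\R^{2d-2}$. Put
\[
P=\{(a,b):((0,b),(1,a+b))\in\cZ\}.
\]
We must show that $\eta(P)=0$. For $t\ne t'$, the linear map $(a,b)\mapsto(b+ta,b+t'a)$ is invertible, so $P$ is Lebesgue-null by Fubini.

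For a line $\ell$, let $M(\ell)=\sup_{\delta>0}\delta^{1-d}\nu\{y:\dist(y,\ell)<\delta\}$. On lines of direction $e$, this is a constant multiple of the maximal function of $f_e$. By (E2) and the maximal theorem, $M^2$ is integrable over the space of lines. Hence $M(\ell_{a,b})^2$ is locally integrable in the smooth coordinates $(a,b)$.

Let $J\subset\R^{2d-2}$ be a dyadic cube of side $\delta$, and let $(a,b)\in J$. If two points of $\supp\nu$ span a line with parameters in $J$, both lie within $C\delta$ of $\ell_{a,b}$, where $C$ depends only on $d$ and $\supp\nu$. So $\eta(J)\le(C\delta)^{2d-2}M(\ell_{a,b})^2$. Averaging over $(a,b)\in J$ gives
\[
\eta(J)\le C^{2d-2}\int_JM(\ell_{a,b})^2\,da\,db.
\]
Every open set is a disjoint union of dyadic cubes, so the same bound holds for open sets. Thus $\eta\ll\cL^{2d-2}$, and $\eta(P)=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:euclid}}

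If $z=(1-t)y+ty'$, then
\[
|x-z|^2=(1-t)|x-y|^2+t|x-y'|^2-t(1-t)|y-y'|^2.
\]
Replacing two distinct pins of $Y$ by any two distinct points of their line therefore changes $S_Y$ by an invertible affine map of $\R^k$. This does not affect whether $Y\in\cN_k$.

Let $\lambda$ be the standard Gaussian measure on $\R^d$, and put $\nu=\mu+\lambda$. The potential $\int|x-y|^{1-d}\,d\lambda(y)$ is bounded, so $I_{d-1}(\nu)<\infty$. In particular, the diagonal is $\nu^2$-null. We claim that
\begin{equation}\label{eq:exchange}
(\nu^j\times\lambda^{k-j})(\cN_k)=0\qquad(0\le j\le k).
\end{equation}
For $j=0$, this is Lemma~\ref{lem:slab}. Suppose that it holds for some $j\le k-2$. For almost every choice of the other pins, the section of $\cN_k$ in the variables $(y_{j+1},y_{j+2})$ is $\lambda^2$-null, and hence Lebesgue-null. Off the diagonal, membership in this section depends only on the line through the pair. By Lemma~\ref{lem:lines}, the section is $\nu^2$-null. This proves \eqref{eq:exchange} for $j+2$, and also for $j+1$ because $\lambda\le\nu$.

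Since $k\ge2$, the induction reaches $j=k$. As $\mu\le\nu$, we get $\mu^k(\cN_k)=0$, and Lemma~\ref{lem:assembly} finishes the proof.\qed

\section{Pinned simplices in Salem sets (Theorem~\ref{thm:salem})}

Fix $k<\sigma<\dim_{\mathrm H}E$. By the definition of a Salem set, $E$ carries a probability measure $\mu$ with $|\wh\mu(\xi)|\le C(1+|\xi|)^{-\sigma/2}$. Since $\sigma>k$, the energy $I_k(\mu)=c_{d,k}\int|\wh\mu(\xi)|^2|\xi|^{k-d}\,d\xi$ is finite. Since $\sigma>2$, the integrals of $|\wh\mu|$ over lines through the origin are uniformly bounded. By Fourier inversion, the one-dimensional projections of $\mu$ have uniformly bounded densities. So Lemma~\ref{lem:slab} applies with $\lambda=\mu$, and Lemma~\ref{lem:assembly} gives the theorem.\qed

\end{document}
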